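# Persuasion with Independent Actions: An Exactly Incentive-Compatible FPTAS, and Hardness of Sampling the Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dughmi and Xu showed that the optimal value of Bayesian persuasion with independent, non-identical actions is #P-hard to compute, and asked whether an optimal scheme can nevertheless be sampled "on the fly". Their approximation scheme loses an additive ε in both utility and incentive compatibility. We strengthen both results. We give a fully polynomial scheme that is *exactly* incentive compatible and has a *multiplicative* guarantee of 1−ε. We prove that an optimal scheme cannot be sampled in polynomial time unless $\mathrm{P}^{\#\mathrm P}=\mathrm{BPP}$, even on average over states and with constant statistical error. For black-box priors, we reduce the sample complexity to $O(n\log n/\varepsilon^3)$ and prove a matching lower bound for $n\ge\varepsilon^{-3}$.

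## 1. Introduction

### 1.1 Model

We use the model of Kamenica and Gentzkow [KG]. A state $\theta$ is drawn from a prior $\lambda$ with support $\Theta$. Action $i\in[n]$ pays $r_i(\theta)$ to the receiver and $s_i(\theta)$ to the sender. A *scheme* $\varphi$ recommends action $i$ with probability $\varphi_i(\theta)$, and its utility is $\mathbb E\sum_i\varphi_i(\theta)s_i(\theta)$. It is *ε-incentive compatible* (ε-IC) if
$$\mathbb E\big[\varphi_i(\theta)\,(r_i(\theta)-r_j(\theta)+\varepsilon)\big]\ge0\qquad\text{for all }i,j.$$
IC means 0-IC. OPT is the largest utility of an IC scheme, and a scheme is *ε-optimal* if its utility is at least $\mathrm{OPT}-\varepsilon$. A recommendation $i$ is *honest* in state $\theta$ if it maximizes $r_i(\theta)$.

An algorithm *implements* $\varphi$ if, given $\theta$, it outputs a sample from $\varphi(\theta)$. Algorithms may toss coins of rational bias, each of which can be simulated exactly with two fair bits in expectation. We write $L$ for the bit length of the instance.

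In an instance with *independent actions*, the pairs $(r_i,s_i)$ are independent, and each has an explicitly listed finite distribution of *types*.

Our algorithm handles the larger class of *additive instances*. Here $\theta=(\theta_1,\dots,\theta_m)$ is a Markov chain with explicit finite alphabets and rational transition tables, which may depend on the position. Each payoff is a sum of explicit rational functions of single coordinates. Actions in such an instance may be strongly correlated.

### 1.2 Best previous results

Dughmi and Xu [DX] gave an exact polynomial-time algorithm for i.i.d. actions. Dughmi, Niazadeh, Psomas and Weinberg [DNPW] characterized optimal schemes for symmetric priors, and Gradwohl, Hahn, Hoefer and Smorodinsky [GHHS] gave exact algorithms for further symmetric families. Without symmetry, the best results we know are the following.

* **Hardness.** Computing OPT for independent actions is #P-hard [DX, Theorem 4.1]. Whether an optimal scheme can be implemented efficiently was left open [DX, §1.2].
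* **Bicriteria approximation.** For payoffs in $[-1,1]$, an ε-optimal, ε-IC scheme can be implemented from $O(n^2\varepsilon^{-4}\log(n/\varepsilon))$ samples of any prior [DX, Theorem 5.1]. With sample access alone, exact IC is impossible at bounded sample complexity. Whether exact optimality with ε-IC is possible at polynomial average sample complexity was left open [DX, §5.2].
* **Exact IC.** For independent actions, [GHHS] obtain constant factors, approaching $1-1/e$ when there are many signals. They assume that an optimal scheme gives the receiver, after every signal, at least the best prior mean of any action. Their results also allow a limit on the number of signals, which we do not consider.

Recent work of Jia, Wang and Xu [JWX] also treats product priors. It concerns decentralized signals about a single sum and guarantees $\Omega(\mathrm{OPT}^2)$.

### 1.3 New results

**Theorem 1 (exactly IC multiplicative FPTAS).** For additive instances with nonnegative sender payoffs, an IC scheme with utility at least $(1-\varepsilon)\mathrm{OPT}$ can be implemented in time $\mathrm{poly}(L,1/\varepsilon)$ on every state. In particular, this holds for independent actions. The value OPT also has a fully polynomial randomized approximation scheme.

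Incentive compatibility has no failure probability, receiver payoffs are arbitrary, and OPT may be exponentially small relative to the payoffs. For sender payoffs in $[-1,1]$, shifting them by 1 and halving ε gives an IC, ε-optimal scheme.

**Theorem 2 (no sampling on the fly).** Consider independent actions with at most four types each and payoffs in $[-1,1]$.

(a) Unless $\mathrm P^{\#\mathrm P}=\mathrm{BPP}$, no algorithm implements an ε-optimal, ε-IC scheme in time $\mathrm{poly}(L,\log(1/\varepsilon))$. In particular, none implements an optimal IC scheme in polynomial time. This holds even if time is averaged over $\theta\sim\lambda$ and the coins, and the joint law of state and recommendation may be wrong by $1/3$ in total variation.

(b) Suppose the sender may send arbitrary signals, leaving the receiver to work out a best response. Unless the polynomial hierarchy collapses, no algorithm implements an optimal such scheme in worst-case polynomial time.

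Thus the dependence on $1/\varepsilon$ in Theorem 1 cannot be made polylogarithmic. The hard instances use exponentially small probabilities, written in binary.

**Theorem 3 (black-box priors).** Let payoffs lie in $[-1,1]$, with the prior available only through samples.

(a) An ε-optimal, ε-IC scheme can be implemented in polynomial time from $\lceil16n(1+\ln n)/\varepsilon^3\rceil$ samples.

(b) Let ε be below an absolute constant and $n\ge\varepsilon^{-3}$. Every algorithm with this guarantee for all priors uses $\Omega(n\log n/\varepsilon^3)$ samples in expectation on some input $(\lambda,\theta)$.

(c) For $c<2$, no algorithm that halts almost surely is both optimal and $c$-IC for all priors.

Theorems 2 and 3(c) answer the two open questions above.

### 1.4 Ideas and credit

Hiding the true state among samples and solving the sampled linear program is the idea of [DX]. We use a weighted form of it, as in conditional importance sampling [ADH]. We also use the Lagrangian dual of persuasion (see [DNPW]), rounded dynamic programming from approximate knapsack counting [GKM+], and the exchangeability argument for sampled convex programs [CC, GW].

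The obstacle is that a tiny sampling error in an exact IC constraint can destroy the value of the program. The main new tool is Lemma 6. It finds a nearly optimal vector of utility and incentive slacks that, with high probability, a fresh sample can realize *exactly*. We use these vectors as cuts in the ellipsoid method.

Auxiliary notation is local to each section.

## 2. Proof of Theorem 1

Assume $n\ge2$, and scale the payoff tables to integers. Let $\lambda_0$ be the $m$-th power of the least positive initial or transition probability. Then $\lambda(\theta)\ge\lambda_0$ on $\Theta$.

Put $d=1+n(n-1)$, and index coordinates by $0$ and the ordered pairs of distinct actions. Define $v_i(\theta)\in\mathbb Z^d$ to have $s_i(\theta)$ in coordinate $0$, $r_i(\theta)-r_j(\theta)$ in coordinate $(i,j)$ for each $j\ne i$, and zero elsewhere. Let $M\ge1$ be an integer of polynomial bit length that bounds all these entries in absolute value. For $y\in\mathbb R^d$, set
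$$f_y(\theta)=\max\{0,\ y\cdot v_1(\theta),\dots,y\cdot v_n(\theta)\}.$$
Note that $f_{y+y'}\le f_y+f_{y'}$.

For weights $\omega:\Theta\to\mathbb R_{\ge0}$, define
$$Z(\omega)=\Big\{\sum_{\theta,i}\omega(\theta)x_{\theta i}v_i(\theta)\ :\ x\ge0,\ \sum_ix_{\theta i}\le1\text{ for all }\theta\Big\},$$
$$h_\omega(y)=\max_{z\in Z(\omega)}y\cdot z=\sum_\theta\omega(\theta)f_y(\theta),\qquad \mathrm{val}(\omega)=\max\{z_0:z\in Z(\omega),\ z\ge0\}.$$
An honest action has $v_i(\theta)\ge0$. So any optimal $x$ can be completed by honest recommendations until $\sum_ix_{\theta i}=1$ for all $\theta$. In particular, $\mathrm{val}(\lambda)=\mathrm{OPT}$.

### 2.1 One dual box for all weights

Let $R=d!\,(2M)^d$ and $W=\{1\}\times[0,R]^{d-1}$.

**Lemma 4.** For every $\omega$, we have $\mathrm{val}(\omega)=\min_{y\in W}h_\omega(y)$. Moreover, either $\mathrm{OPT}=0$ or $\mathrm{OPT}\ge\lambda_0/R$.

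*Proof.* LP duality gives $\mathrm{val}(\omega)=\min_{w\ge0}h_\omega(1,w)$. The hyperplanes
$$(1,w)\cdot v_i(\theta)=0,\qquad(1,w)\cdot(v_i(\theta)-v_j(\theta))=0$$
divide the orthant into finitely many pointed polyhedra. On each of them the objective is affine and nonnegative, so its minimum is attained at a vertex. By Cramer's rule, the coordinates of a vertex have the form $p_e/q$, with integers $0\le p_e\le R$ and $1\le q\le R$. This proves the first claim. At such a vertex every $f_{(1,w)}(\theta)$ is a nonnegative multiple of $1/q$, which proves the second. ∎

### 2.2 Importance sampling for one direction

**Lemma 5.** Given a rational $y$, one can construct in polynomial time a distribution $\nu$ on $\Theta$ such that, for all $\theta\in\Theta$,
$$\nu(\theta)\ge\lambda(\theta)/2,\qquad \lambda(\theta)f_y(\theta)\le 6n\,h_\lambda(y)\,\nu(\theta).$$
This distribution can be sampled and evaluated exactly in polynomial time.

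*Proof.* By scaling, assume that $y$ is integral. Fix $i$, and write $y\cdot v_i(\theta)=\sum_{j=1}^mg_j(\theta_j)$ with integer-valued $g_j$. Let $G=1+\sum_j\max|g_j|$. Let $q_j(b\mid a)$ be the transition probabilities, with $\theta_0$ a dummy symbol.

Let $\mathrm{up}(x)$ be the least integer power of $1+1/m$ that is at least $x$, with $\mathrm{up}(0)=0$. For integer $t$, define backwards
$$U_m(a,t)=\mathrm{up}(\min\{G,t^+\}),\qquad \bar U_{j-1}(a,t)=\sum_bq_j(b\mid a)\,U_j(b,t+g_j(b)),$$
and $U_j=\mathrm{up}(\bar U_j)$ for $1\le j<m$.

Each $U_j(a,\cdot)$ is nondecreasing, and its nonzero values are powers of $1+1/m$ in $[\lambda_0,3G]$. It therefore has $O(m\log(3G/\lambda_0))$ steps. The breakpoints at one level are among the shifted breakpoints of the next. Hence all these functions can be computed in polynomial time. Since there are $m$ roundings,
$$\bar U_0(\theta_0,0)\le(1+1/m)^m\,\mathbb E(y\cdot v_i)^+\le3h_\lambda(y).$$

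If $\bar U_0(\theta_0,0)=0$, then $(y\cdot v_i)^+$ vanishes on $\Theta$, and we put $\nu_i=\lambda$. Otherwise, write $t_j=\sum_{l\le j}g_l(\theta_l)$, and let $\nu_i$ choose $\theta_1,\dots,\theta_m$ successively with probabilities
$$q_j(\theta_j\mid\theta_{j-1})\,\frac{U_j(\theta_j,t_j)}{\bar U_{j-1}(\theta_{j-1},t_{j-1})}.$$
Every denominator encountered is positive. If $\theta\in\Theta$ and $y\cdot v_i(\theta)>0$, all factors along its path are positive. Since $U_j\ge\bar U_j$, telescoping gives
$$\nu_i(\theta)\ge\lambda(\theta)\frac{U_m(\theta_m,t_m)}{\bar U_0(\theta_0,0)}\ge\frac{\lambda(\theta)\,(y\cdot v_i(\theta))}{3h_\lambda(y)}.$$
Take $\nu=\frac12\lambda+\frac1{2n}\sum_i\nu_i$. ∎

### 2.3 Reproducible cuts

A *$(\nu,K)$-batch* is the weight function obtained by drawing $K$ independent states from $\nu$ and giving each draw $\theta$ weight $\lambda(\theta)/(K\nu(\theta))$. Weights of repeated states are added. The total weight is at most 2, so every batch $\omega$ has $Z(\omega)\subseteq[-2M,2M]^d$.

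**Lemma 6.** Let $\eta,\delta\in(0,1)$. There are $K=\mathrm{poly}(n,1/\eta,1/\delta)$ and a randomized procedure with the following property. Given $y$ and the distribution $\nu$ of Lemma 5, it outputs a rational $z\in[-2M,2M]^d$, in time polynomial in its input length, $1/\eta$ and $1/\delta$. With probability at least $1-\delta$ over the procedure and an independent $(\nu,K)$-batch $\omega$,
$$z\in Z(\omega)\qquad\text{and}\qquad y\cdot z\ge(1-\eta)h_\lambda(y).$$

*Proof.* Order $\mathbb R^d$ by the value of $y\cdot z$, breaking ties lexicographically. Draw $N=\lceil2d/\delta\rceil$ independent batches $\omega_1,\dots,\omega_N$. Output the greatest point $z$ of
$$Z(\omega_1)\cap\dots\cap Z(\omega_N).$$
This intersection contains $0$, and finding $z$ is a lexicographic linear program of polynomial size.

*Membership.* Put $\omega_{N+1}=\omega$, and let $z^*$ be the greatest point common to all $N+1$ polytopes. The set $C$ of points greater than $z^*$ is convex and misses their intersection. By Helly's theorem, some subfamily of at most $d+1$ of these $N+2$ convex sets has empty intersection. The subfamily must include $C$, because all the polytopes contain $z^*$. So it includes at most $d$ polytopes.

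Deleting any other polytope leaves the greatest point equal to $z^*$. Thus at most $d$ indices change the greatest point when deleted. If $z\notin Z(\omega)$, then $N+1$ is such an index. By exchangeability, this has probability at most $d/(N+1)\le\delta/2$.

*Value.* Write $h=h_\lambda(y)$. Since $y\cdot z\ge0$, we may assume $h>0$. Put $B=6nh$ and $\rho=\lambda/\nu$, and define
$$H(u)=\mathbb E_{\theta\sim\nu}\min\{B,\ \rho(\theta)f_u(\theta)\}\qquad(u\in\mathbb R^d).$$
Truncation preserves subadditivity, so $H(u+u')\le H(u)+H(u')$. By Lemma 5 the truncation is inactive at $u=y$, so $H(y)=h$.

For $t\ge0$, the set $A_{u,t}=\{\theta:\rho(\theta)f_u(\theta)>t\}$ is the union over $i$ of the sets $\{\theta:u\cdot\rho(\theta)v_i(\theta)>t\}$. Halfspaces in $\mathbb R^d$ have VC dimension $d+1$. By Sauer's lemma, the sets $A_{u,t}$ therefore cut at most $(K+1)^{n(d+1)}$ subsets from any $K$ points.

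Let $\hat\nu$ be the empirical distribution of $K$ draws from $\nu$. The Vapnik–Chervonenkis inequality [DGL, Theorem 12.5] gives
$$\Pr\Big[\sup_{u,t}|\hat\nu(A_{u,t})-\nu(A_{u,t})|>\gamma\Big]\le8(K+1)^{n(d+1)}e^{-K\gamma^2/32}.$$
Take $\gamma=\eta/(6nN)$, and choose a polynomial $K$ that makes the right side at most $\delta/(2N)$. With probability at least $1-\delta/2$, for all $l\le N$ and all $u$,
$$h_{\omega_l}(u)=\int_0^\infty\hat\nu_l(A_{u,t})\,dt\ \ge\int_0^B\big(\nu(A_{u,t})-\gamma\big)\,dt=H(u)-\gamma B.$$

Now write the maximization of $y\cdot z$ with constraints $z=z^{(l)}$ and $z^{(l)}\in Z(\omega_l)$, and dualize the equalities. LP duality gives vectors $u_1,\dots,u_N$ with $\sum_lu_l=y$ and $y\cdot z=\sum_lh_{\omega_l}(u_l)$. Hence
$$y\cdot z\ \ge\ \sum_lH(u_l)-N\gamma B\ \ge\ H(y)-\eta h=(1-\eta)h.\qquad∎$$

### 2.4 Collecting enough cuts

**Lemma 7.** Let $\xi\in(0,1)$. There are $T=\mathrm{poly}(d,\log(MR/\xi))$ and a deterministic polynomial-time procedure that adaptively queries at most $T$ points $y_t\in W$, each of bit length $\mathrm{poly}(T)$. For arbitrary rational answers $z_t\in[-2M,2M]^d$, it ensures
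$$\min_{y\in W}\max_t\,y\cdot z_t\ \ge\ \min_t\,y_t\cdot z_t-\xi.$$

*Proof.* Identify $W$ with $[0,R]^{d-1}$. Run the finite-precision central-cut ellipsoid method [GLS, §3.2], starting from a concentric ball containing $W$. If the current centre is outside $W$, cut using a violated box constraint. Otherwise query the centre as $y_t$ and cut with $y\cdot z_t\le y_t\cdot z_t$. If $y\cdot z_t$ is constant on $W$, stop, since the claim already holds.

The ellipsoid always contains every point of $W$ that satisfies all cuts. After polynomially many steps its volume is below $(\xi/(2Md))^{d-1}$. The bounds on the number of steps and on the precision do not depend on the cuts.

Suppose some $y^*\in W$ had $\max_ty^*\cdot z_t<\min_ty_t\cdot z_t-\xi$. Then every point of $W$ within $\ell_\infty$-distance $\xi/(2Md)$ of $y^*$ would satisfy all cuts. These points have volume at least $(\xi/(2Md))^{d-1}$, a contradiction. ∎

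### 2.5 The scheme

Set $\eta=\varepsilon/24$ and $\xi=\eta\lambda_0/R$. Take $T$ from Lemma 7, set $\delta=\eta/T$, and take $K$ from Lemma 6.

**Stage 1 (independent of the state).** Run Lemma 7, answering each query $y_t$ by Lemmas 5 and 6. This produces distributions $\nu_t$ and vectors $z_t$. By linear programming, find a probability vector $\beta$ that maximizes $\min_{y\in W}y\cdot\sum_t\beta_tz_t$. Lemma 7 and the minimax theorem give
$$y\cdot\sum_t\beta_tz_t\ \ge\ \min_ty_t\cdot z_t-\xi\qquad\text{for all }y\in W.\tag{1}$$

**Stage 2 (on input $\theta$).**

1. Draw $t^*\sim\beta$ and a uniform $k^*\in[K]$.
2. Form an array $S=(\theta^{t,k})$ with $\theta^{t^*,k^*}=\theta$. Draw every other entry $\theta^{t,k}$ independently from $\nu_t$.
3. Let $\omega_t$ be the batch weights of row $t$, and put $\omega_S=\sum_t\beta_t\omega_t$.
4. Solve the explicit linear program $\mathrm{val}(\omega_S)$ by a deterministic method that depends only on $\omega_S$. Complete the solution honestly to $x^S$, and recommend $i$ with probability $x^S_{\theta i}$.

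Both stages take time $\mathrm{poly}(L,1/\varepsilon)$.

**Exact incentive compatibility.** Fix any outcome of Stage 1. Let $Q$ be the law of an array with no planted entry, so that all entries $\theta^{t,k}\sim\nu_t$ are independent. When $\theta\sim\lambda$, for every state $a$ and array $S$,
$$\Pr[\theta=a,\ \text{array}=S]=\sum_{(t,k):\,\theta^{t,k}=a}\lambda(a)\,\frac{\beta_t}{K}\,\frac{Q(S)}{\nu_t(a)}=Q(S)\,\omega_S(a).$$
If $I$ is the recommended action, it follows that
$$\mathbb E[v_I(\theta)]=\sum_SQ(S)\sum_{a,i}\omega_S(a)\,x^S_{ai}\,v_i(a).$$
Each inner sum is a nonnegative vector whose coordinate $0$ is $\mathrm{val}(\omega_S)$. Coordinate $(i,j)$ of the left side is $\mathbb E[\varphi_i(r_i-r_j)]$. So the scheme is IC for every outcome of Stage 1.

Its overall utility is $\mathbb EV$, where $V=\mathrm{val}(\omega_S)$ is obtained by running Stage 1 and then drawing $S\sim Q$.

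**Utility.** In this last experiment, condition on the history up to the choice of $y_t$. The pair $(z_t,\omega_t)$ then has the law considered in Lemma 6. By a union bound, with probability at least $1-\eta$, every $t$ satisfies
$$z_t\in Z(\omega_t),\qquad y_t\cdot z_t\ge(1-\eta)h_\lambda(y_t)\ge(1-\eta)\mathrm{OPT}.$$
The last inequality is Lemma 4. On this event, (1) gives, for all $y\in W$,
$$h_{\omega_S}(y)=\sum_t\beta_th_{\omega_t}(y)\ge y\cdot\sum_t\beta_tz_t\ge(1-\eta)\mathrm{OPT}-\xi.$$
If $\mathrm{OPT}>0$, then $\xi\le\eta\,\mathrm{OPT}$, and Lemma 4 applied to $\omega_S$ yields $V\ge(1-2\eta)\mathrm{OPT}$. If $\mathrm{OPT}=0$, this inequality is trivial. Since always $V\ge0$,
$$\mathbb E(\mathrm{OPT}-V)^+\le3\eta\,\mathrm{OPT}.$$
Hence $\mathbb EV\ge(1-\varepsilon)\mathrm{OPT}$.

**Estimating OPT.** The scheme is IC, so $\mathbb EV\le\mathrm{OPT}$. Therefore $\mathbb E|V-\mathrm{OPT}|\le6\eta\,\mathrm{OPT}$. By Markov's inequality, $|V-\mathrm{OPT}|\le\varepsilon\,\mathrm{OPT}$ with probability at least $3/4$. This proves Theorem 1. ∎

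## 3. Proof of Theorem 2

We make the sender solve a fractional knapsack problem with exponentially many items. One state carries almost all the prior probability, and whether it fits in the knapsack answers a counting question.

### 3.1 The counting problem

Given positive integers $a_1,\dots,a_k,b$, it is #P-hard to count the $x\in\{0,1\}^k$ with $a\cdot x<b$. This is the classical #Knapsack problem; see [GKM+]. By adding items of weight $b$, assume $k\ge15$.

Put $N=k+1$ and $p=1/(1+2^N)$. Let $X$ have independent Bernoulli($p$) coordinates. If $C_l$ counts the solutions with $l$ ones, then
$$F:=\Pr[a\cdot X<b]=(1-p)^k\sum_lC_l\,2^{-Nl}.$$
Since $C_l<2^N$, all the $C_l$ can be read from $F$. Also, $F$ is an integer multiple of $p^k$. By binary search, it suffices to decide the following question:

> Given an integer multiple $\tau\in[0,1]$ of $p^k$, is $F<\tau$?

### 3.2 The instance

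Set
$$A=b+\sum_ja_j,\qquad\gamma=p^{k+1},\qquad\zeta=\frac{p\gamma}8,\qquad\delta=\frac{\zeta}{11N^2A},\qquad\kappa=p\tau+N\delta\le1.$$
The actions are $0,1,\dots,k$ and $c$. Action $0$ always has $(r,s)=(0,b)$. Each of the other $N$ actions independently has one of four types, with probability equal to its weight divided by $1+2\delta$.

| Type | Weight | $(r_j,s_j)$ for $1\le j\le k$ | $(r_c,s_c)$ |
|---|---|---|---|
| ordinary 0 | $1-p$ | $(0,\ 0)$ | $(\gamma,\ b-\gamma/2)$ |
| ordinary 1 | $p$ | $(1,\ 0)$ | $(1,\ 0)$ |
| coupon | $\delta$ | $(-1/\delta,\ a_j/\delta)$ | $(-\kappa/\delta,\ 0)$ |
| jackpot | $\delta$ | $(3/\delta,\ 0)$ | $(3/\delta,\ 0)$ |

We analyse $\delta$-optimal, $\delta$-IC schemes. Dividing all payoffs by $3A/\delta$ puts them in $[-1,1]$ and changes the tolerance to $\varepsilon=\delta^2/(3A)$. All these numbers have polynomial bit length.

Call coupons and jackpots *rare*. We write $\int$ for summation against the unnormalized product weights, and we measure utility against the same weights. The total mass is $(1+2\delta)^N\le2$, and it splits as follows.

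* The *ordinary states* $(x,y)\in\{0,1\}^k\times\{0,1\}$ have total mass 1.
* The states whose only rare type is a specified rare type of a specified action have total mass $\delta$.
* The states with at least two rare types have total mass $(1+2\delta)^N-1-2N\delta\le4N^2\delta^2$.

The all-zero ordinary state $o$ has mass $\pi=(1-p)^N\ge1/2$. Its prior probability is at least $1-2Np$.

For a function $\psi$ from ordinary states to $[0,1]$, define
$$\mathrm{size}(\psi)=\int_{\rm ord}\psi\,r_c,\qquad\mathrm{profit}(\psi)=\int_{\rm ord}\psi\,(b-s_c-a\cdot x).$$

**Lemma 8.** Let $\varphi$ be $\delta$-optimal and $\delta$-IC, and let $\psi$ be the restriction of $\varphi_0$ to ordinary states. Then $\mathrm{size}(\psi)\le p\tau+\zeta$. Moreover, $\mathrm{profit}(\psi)\ge\mathrm{profit}(\psi^*)-\zeta$ for every $\psi^*$ with $\mathrm{size}(\psi^*)\le p\tau$.

*Proof.* Put $C=\sum_ja_j+\int_{\rm ord}s_c$.

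*A scheme built from $\psi^*$.* Make the following recommendations.

* In an ordinary state, recommend $0$ with probability $\psi^*$, and otherwise $c$.
* If the only rare type is the coupon of $j\le k$, recommend $0$ with probability $e_j^*=N\delta+\int_{\rm ord}\psi^*x_j\le1$, and otherwise $j$.
* If the only rare type is the coupon of $c$, recommend $0$.
* In all other states, recommend honestly.

Honest recommendations only help the IC constraints. Under recommendation $0$, the receiver's total gain from deviating to $j\le k$ is thus at most $\int_{\rm ord}\psi^*x_j-e_j^*+N\delta=0$. The gain from deviating to $c$ is at most $\mathrm{size}(\psi^*)-\kappa+N\delta\le0$.

For a recommendation $i\ne0$ and any deviation, the states whose only rare type is the jackpot of $i$ contribute slack at least $3-\delta$. Ordinary states contribute at least $-1$, and single-coupon states contribute at least $-1-\delta$. So the scheme is IC. Its utility is at least
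$$\int_{\rm ord}\big(s_c+\psi^*(b-s_c)\big)+\sum_ja_j(1-e_j^*)\ \ge\ C+\mathrm{profit}(\psi^*)-NA\delta.\tag{2}$$

*An upper bound for $\varphi$.* For $i\ne0$, let $e_i$ be the conditional mean of $\varphi_0$ on the states whose only rare type is the coupon of $i$. The $\delta$-IC condition gives $\int\varphi_0r_i\le2\delta$. The payoff $r_i$ is negative only on the coupon of $i$, and it is never below $-1/\delta$. Hence
$$\int_{\rm ord}\psi x_j\le e_j+(4N^2+2)\delta,\qquad \mathrm{size}(\psi)\le\kappa e_c+(4N^2+2)\delta.\tag{3}$$
The second inequality gives $\mathrm{size}(\psi)\le p\tau+\zeta$.

Ordinary states contribute at most $\int_{\rm ord}(s_c+\psi(b-s_c))$ to the utility of $\varphi$. States with one rare type contribute at most $\sum_ja_j(1-e_j)+2N\delta b$. The remaining states contribute at most $4N^2A\delta$. By (3), the total is at most
$$C+\mathrm{profit}(\psi)+10N^2A\delta.$$
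By $\delta$-optimality, the total is also at least the right side of (2) minus $2\delta$. Since $10N^2A+NA+2\le11N^2A$, the lemma follows. ∎

**Lemma 9.** In the setting of Lemma 8, $\psi(o)\ge1-p$ if $F<\tau$, and $\psi(o)\le p$ if $F\ge\tau$.

*Proof.* Per unit mass, a state $(x,1)$ has size $1$ and integer profit $b-a\cdot x$. A state $(x,0)$ has size $\gamma$ and profit $\gamma/2-a\cdot x$. So the states of positive profit are:

* the states $(x,1)$ with $a\cdot x<b$, which have total size $pF$ and profit-to-size ratios at least 1;
* the state $o$, which has size $\pi\gamma$ and ratio $1/2$.

Suppose $F<\tau$. Then $pF+\pi\gamma\le p\tau$, so we may let $\psi^*$ select exactly the states of positive profit. Lemma 8 gives
$$\zeta\ge\mathrm{profit}(\psi^*)-\mathrm{profit}(\psi)\ge(1-\psi(o))\,\pi\gamma/2.$$
Thus $1-\psi(o)\le4\zeta/\gamma\le p$.

Suppose $F\ge\tau$. Let $\psi^*$ fill the capacity $p\tau$ exactly, greedily by ratio. Let $\mu\ge1$ be the last ratio used, with $\mu=b$ if $\tau=0$. Then $\psi^*$ maximizes $\mathrm{profit}-\mu\cdot\mathrm{size}$ state by state, and $\psi^*(o)=0$. Therefore
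$$\psi(o)\,\pi\gamma\,(\mu-\tfrac12)\ \le\ \big[\mathrm{profit}(\psi^*)-\mathrm{profit}(\psi)\big]+\mu\big[\mathrm{size}(\psi)-p\tau\big].\tag{4}$$
By Lemma 8, the right side is at most $(1+\mu)\zeta$. Hence $\psi(o)\le4\zeta/(\pi\gamma)\le p$. ∎

### 3.3 Proof of part (a)

By Lemma 9, action $0$ is recommended with overall probability at least $1-3Np>0.999$ if $F<\tau$. It is recommended with probability at most $3Np<0.001$ otherwise.

Draw $\theta\sim\lambda$ and run the supposed algorithm, stopping it at 100 times its expected time bound. Answer "$F<\tau$" exactly when it recommends $0$. The answer is correct with probability at least $0.999-1/3-0.01>0.65$. Repetition and binary search then solve #Knapsack in randomized polynomial time. ∎

### 3.4 Proof of part (b)

Take an optimal scheme with arbitrary signals. Replacing each signal by the action it induces gives an optimal IC scheme, to which Lemmas 8 and 9 apply.

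Let $P_o$ be the law of the signal in state $o$. Let $P_c$ be its law conditional on $c$ having its coupon, an event of mass at most $2\delta$. Draw $\sigma\sim P_o$, and consider
$$D(\sigma)=\frac{\kappa P_c(\sigma)}{\gamma P_o(\sigma)}.$$
If $\sigma$ induces action $0$, the posterior mean of $r_c$ is nonpositive, so $\pi\gamma P_o(\sigma)\le2\kappa P_c(\sigma)$. Thus, if $F<\tau$, then $D(\sigma)\ge1/4$ with probability at least $1-p$.

If $F\ge\tau$, then (4) and Lemma 8 give $\mathrm{size}(\psi)\ge p\tau-\zeta$. By (3), $\kappa(1-e_c)\le2\zeta$. The set $E$ of signals that do not induce $0$ therefore satisfies
$$\kappa P_c(E)\le\kappa(1-e_c)+2N\delta\le3\zeta.$$
It follows that
$$\Pr[D(\sigma)\ge1/16]\le\psi(o)+16\kappa P_c(E)/\gamma\le7p.$$

Both $P_o$ and $P_c$ can be sampled in polynomial time. By Stockmeyer's approximate counting theorem [S], the probability of a given output of such a sampler can be estimated within a factor $1.1$ in randomized polynomial time with an NP oracle. (Rational coins can first be rounded to dyadic ones with negligible relative error.)

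Comparing the resulting estimate of $D(\sigma)$ with $1/8$ decides whether $F<\tau$, with bounded error. So $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$. By Toda's theorem $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ [T], the hierarchy collapses. ∎

## 4. Proof of Theorem 3

### 4.1 Upper bound

We sharpen the analysis of Algorithm 2 of [DX]. That algorithm hides the input among $K-1$ samples and finds the best ε-IC scheme for the resulting empirical distribution. For every $K$ it is ε-IC, and its utility equals the expected optimum of the empirical program on $K$ independent samples [DX, Lemmas 5.2 and 5.3].

Label each sample independently with a recommendation from an optimal IC scheme. The expected empirical utility of these labels is OPT. Conditional on all the labels, the $K_i$ samples labelled $i$ are independent draws from the posterior of recommendation $i$.

Call $i$ *bad* if, for some $j$, the mean of $r_j-r_i$ over these samples exceeds ε. These differences lie in $[-2,2]$ and have nonpositive expectation. By Hoeffding's inequality, the conditional probability that $i$ is bad is at most $ne^{-K_i\varepsilon^2/8}$.

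Relabel honestly every sample that has a bad label. The result is feasible for the empirical program. Its expected loss is at most
$$\frac{2n}K\,\sup_{x\ge0}\ x\min\{1,ne^{-x\varepsilon^2/8}\}\ \le\ \frac{2n}K\cdot\frac{8(1+\ln n)}{\varepsilon^2}.$$
For the inequality, put $x_0=8(1+\ln n)/\varepsilon^2$. The function $xne^{-x\varepsilon^2/8}$ equals $x_0/e$ at $x_0$ and decreases afterwards. The stated choice of $K$ makes the loss at most ε. ∎

### 4.2 Lower bound

Put
$$k=\lfloor n/2\rfloor,\qquad b=\lfloor1/(64\varepsilon^2)\rfloor,\qquad\ell=\lfloor\tfrac14\log_{11}k\rfloor,\qquad m=b\ell=\Theta(\varepsilon^{-2}\log n).$$

**Lemma 10.** Let $x^1,\dots,x^m$ be independent and uniform in $\{\pm1\}^k$. With probability at least $3/4$, every convex combination of them has a coordinate at least $3\varepsilon$.

*Proof.* Fix convex weights $\alpha$ and a coordinate $j$. Split $[m]$ into $\ell$ blocks of size $b$. For a block $J$, the sum $Y=\sum_{t\in J}\alpha_tx^t_j$ is symmetric and satisfies $\mathbb EY^4\le3(\mathbb EY^2)^2$. By the Paley–Zygmund inequality, with probability at least $3/32>1/11$,
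$$Y\ge\tfrac12\|\alpha_J\|_2\ge\frac{\|\alpha_J\|_1}{2\sqrt b}\ge4\varepsilon\|\alpha_J\|_1.$$
So coordinate $j$ of the combination is at least $4\varepsilon$ with probability at least $11^{-\ell}\ge k^{-1/4}$. The probability that no coordinate is this large is at most $\exp(-k^{3/4})$.

Take a union bound over an ε-net of the simplex in $\ell_1$, of size at most $(3/\varepsilon)^m$. Since $n\ge\varepsilon^{-3}$, the logarithm of this size is $O(n^{2/3}\log^2n)=o(k^{3/4})$. Passing from the net to arbitrary weights loses at most ε. ∎

*The hard prior.* A state is a pair $(g,x)$ with independent components. The vector $x$ is uniform in $\{\pm1\}^k$. The index $g$ equals each $i\in[k]$ with probability $8\varepsilon/k$, and is $0$ otherwise. The actions are as follows.

* *Target* $i\in[k]$ has $(r,s)=(0,1)$ if $g=i$, and $(-1,0)$ otherwise.
* *Rival* $j\in[k]$ has $(r,s)=(x_j/2,0)$.
* If $n$ is odd, one further action always has $(r,s)=(-1,0)$.

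It is IC to recommend target $g$ when $g\ne0$, and rival 1 otherwise. So $\mathrm{OPT}=8\varepsilon$.

*When a target can be recommended.* Suppose a run of positive probability sees a finite set $\mathcal D$ of states, counting both input and samples, and recommends target $i$. The same run has positive probability under the uniform prior on $\mathcal D$. The algorithm is ε-IC for that prior too. So target $i$ is within ε of a best response under some distribution on $\mathcal D$.

This is impossible if the $x$-vectors of the states in $\mathcal D$ with $g=i$ lie among $m$ vectors that satisfy the conclusion of Lemma 10. Indeed, if a distribution on $\mathcal D$ puts mass $\beta$ on $g\ne i$, then some rival beats target $i$ by at least $(1-\beta)\cdot3\varepsilon/2+\beta/2>\varepsilon$.

*Counting samples.* Suppose the algorithm uses at most $K=km/(128\varepsilon)$ samples in expectation on every input. Condition on the input having $g=i$, and view the oracle as an infinite stream. Each of the following events has probability at most $1/4$.

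1. The algorithm uses more than $4K$ samples.
2. At least $m$ of the first $\lfloor4K\rfloor$ samples have $g=i$. (The expected number is at most $m/4$.)
3. The conclusion of Lemma 10 fails for the input together with the first $m-1$ samples that have $g=i$.

If none of them occurs, target $i$ is not recommended. The utility is therefore at most $\frac34\cdot8\varepsilon<\mathrm{OPT}-\varepsilon$, a contradiction. Since $K=\Omega(n\log n/\varepsilon^3)$, part (b) follows. ∎

### 4.3 Exact optimality

Take two actions with sender payoffs $(1,0)$, and two states with receiver payoffs $(1,-1)$ and $(-1,1)$. Under the uniform prior, always recommending action 1 is IC. So an optimal algorithm recommends action 1 with probability one.

Now let the prior be the point mass on the second state. Every finite run that has positive probability under this prior also has positive probability under the uniform prior. An algorithm that halts almost surely must therefore still recommend action 1 with probability one. The receiver gains 2 by deviating, which proves part (c). ∎
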